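\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\core}{\operatorname{core}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\mysec}[2]{\section*{\normalsize\hfil\sc #1. #2\hfill}%
\setcounter{section}{#1}\setcounter{theo}{0}}
\newcommand{\proof}{\par\noindent{\em Proof. }}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\note}{\par\medskip\noindent{\em Note. }}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}

\begin{document}

\begin{center}
{\Large\bf The exact quantitative form of Rosenthal's $\ell^1$--theorem}
\end{center}
\begin{center}
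Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip
\begin{quotation}
\small\noindent
{\sc Abstract.}
Let $\eps>0$. We show that every bounded sequence in a complex Banach space has a subsequence with exactly one of two properties: it satisfies an asymptotic lower $\ell^1$--estimate with constant $\eps$, or, for each functional in the dual unit ball, the convex hull of the accumulation points has perimeter less than $2\pi\eps$. This contains the optimal diameter estimates known so far, and in the real as well as in the complex case it decides the limiting constant.

We also classify the possible systems of accumulation points, find the optimal distance to weak Cauchy sequences in $C(K)$--spaces, and answer a question of Rodr\'{\i}guez on convex hulls.
\end{quotation}
\bigskip

\mysec{1}{Introduction}

Our purpose is to determine exactly how the $\ell^1$--constants of the subsequences of a bounded sequence are related to its failure to be weakly Cauchy. Let $X$ be a Banach space over $\K=\R$ or $\C$, and let $B$ be the closed unit ball of $X'$. A bounded sequence $(y_k)$ in $X$ will be called an {\em $\eps$--$\ell^1$--sequence\/} if there are $\eta_k\ge0$ with $\eta_k\to0$ such that
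\begin{equation}\label{low}
\Bigl\|\sum a_ky_k\Bigr\|\ge\sum(\eps-\eta_k)|a_k|
\end{equation}
for all finitely supported $(a_k)$. The (Knopp) {\em core\/} of a bounded scalar sequence is the convex hull of its accumulation points. For a nonempty compact convex $K\subset\K$ we put
$$
\rho(K):=\tfrac12\,\mbox{length}(K)\quad(\K=\R),\qquad
\rho(K):=\tfrac1{2\pi}\,\mbox{perimeter}(K)\quad(\K=\C),
$$
where the perimeter of a segment is twice its length. We prove:
\begin{quote}
{\bf The exact $\ell^1$--theorem.} For every $\eps>0$, a bounded sequence in $X$ has a subsequence $(y_k)$ which either is an $\eps$--$\ell^1$--sequence or satisfies $\rho(\core(x'(y_k)))<\eps$ for all $x'\in B$. No sequence has both properties.

{\bf The normal form.} A bounded sequence in $X$ has a subsequence $(y_k)$ such that, for bounded scalar sequences $(z_k)$, the number $\inf_{x'\in B}\limsup_k|x'(y_k)-z_k|$ depends only on the core of $(z_k)$. It is the distance of this core to a certain family of convex sets, and the families which occur can be listed.
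\end{quote}

The qualitative theorem is due to Rosenthal [11] and, for complex scalars, to Dor [4]. The first quantitative version was given by Behrends [1]. In his terminology $(x_n)$ {\em admits $\eps$--$\ell^1$--blocks\/} if each subsequence has a finite linear combination of norm at most $\eps$ whose coefficients satisfy $\sum|a_k|=1$. Under this hypothesis he obtained a subsequence on which all cores $\core(x'(y_k))$, $x'\in B$, have diameter at most $2\eps$ (real case) or $8\eps/\sqrt2$ (complex case). Another proof is in Gasparis [6]. Kruli\v sov\'a ([8], Theorem 3.1) lowered the complex constant to $\pi$, and Kalenda ([7], section 3) showed that $\pi$ is optimal.

So the estimate of the diameter cannot be improved, but it leaves two things undecided. First, the diameter determines the complex $\ell^1$--constant only up to a factor $\pi/2$, whereas the perimeter determines it exactly. Under Behrends' hypothesis we get perimeter at most $2\pi\eps$. This implies the bound $\pi\eps$ for the diameter, which in turn would give only $\pi^2\eps$ for the perimeter. Secondly, the earlier results do not say what happens at the critical constant, not even for real spaces. This case is of interest since the $1$--$\ell^1$--sequences in the unit ball are, up to finitely many terms, the asymptotically isometric $\ell^1$--bases of [5].

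In {\it section 2\/} we set up a selection principle. Its scheme is the classical one going back to [11]: pass to a subsequence on which nothing can be reduced any further, and then build a tree. We apply it to pairs consisting of a functional and a convex set. {\it Section 3\/} contains the proof of the exact $\ell^1$--theorem; the critical constant is reached by means of a smoothing lemma. The normal form is established in {\it section 4}, where we also see that no restriction beyond the one on the perimeter is possible.

The remaining sections give applications. In {\it section 5\/} we approximate in norm by weak Cauchy sequences. In {\it section 6\/} we show that no $\ell^1$--constant is gained by passing to absolutely convex hulls or to Bochner spaces; this removes a factor $2$ from two theorems of Rodr\'{\i}guez [10]. The Josefson--Nissenzweig theorem, the other subject of [1], is not treated here.

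\mysec{2}{A selection principle}

Let $\Delta$ be the closed unit ball of $\K$, let $G:=\{g\in\K\mid|g|=1\}$, and let $dg$ be the Haar probability on $G$. By $\mathcal C$ we denote the nonempty compact convex subsets of $\K$, with the Hausdorff metric $d$. The support function of $K\in\mathcal C$ is $h_K(g):=\max_{z\in K}\re(\bar gz)$, $g\in G$. We use the following standard facts (see [12]). The map $K\mapsto h_K$ respects Minkowski sums and positive multiples; $K\subset L$ iff $h_K\le h_L$; $h_{uK}(g)=h_K(\bar ug)$ for $u\in G$; the set $\mathcal C_R:=\{K\in\mathcal C\mid K\subset R\Delta\}$ is compact; and
\begin{equation}\label{cauchy}
d(K,L)=\|h_K-h_L\|_\infty,\qquad \rho(K)=\int_Gh_K(g)\,dg .
\end{equation}
For $\K=\C$ the last equation is Cauchy's perimeter formula. Clearly
\begin{equation}\label{core}
h_{\core(z_n)}(g)=\limsup_n\re(\bar gz_n),
\end{equation}
and hence
\begin{equation}\label{lip}
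d(\core(z_n),\core(w_n))\le\limsup_n|z_n-w_n| .
\end{equation}

Now fix $(x_n)$ in $X$ with $\|x_n\|\le R$. By the Hahn--Banach theorem only the closed span of the $x_n$ matters, so that we may suppose $X$ to be separable. With $(v_j)$ dense in the unit ball of $X$, the norm $\tn{x'}:=\sum_{j\ge1}2^{-j}|x'(v_j)|\le\|x'\|$ induces the weak*--topology on $B$. Identifying $K$ with $h_K$ we regard
$$P:=B\times\mathcal C_R$$
as a compact convex subset of $X'\times C(G,\R)$, normed by $\tn{(x',h)}:=\tn{x'}+\|h\|_\infty$. The group $G$ acts on $P$ by $g(x',K):=(gx',gK)$. For infinite $M\subset\N$ we write $K_M(x')$ for the core of $(x'(x_n))_{n\in M}$.

\begin{defi}\rm
For a nonempty closed $D\subset P$, $p\in P$ and $z\in R\Delta$ let
$$\psi_n^D(p,z):=\min_{(y',L)\in D}\bigl(\tn{p-(y',L)}+|z-y'(x_n)|\bigr).$$
We call $D$ {\em renewable along $M$\/} if
$$\sup\{\psi^D_n((x',K),z)\mid(x',K)\in D,\ z\in K\}\to0\qquad(n\in M,\ n\to\infty).$$
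\end{defi}

Thus a pair $(x',K)\in D$ can be changed slightly, within $D$, in such a way that its value at a late $x_n$ is close to a prescribed point of $K$.

\begin{lemma}\label{select}
Let $Q\subset P$. For infinite $N\subset\N$ let $D(N)$ be the closed convex hull of
$$E(N):=\{(x',K)\in Q\mid K\subset K_N(x')\}.$$
There is an infinite $M$ such that $D(M)$ is either empty or renewable along $M$.
\end{lemma}

\proof We have $D(N')\subset D(N)$ whenever $N'\setminus N$ is finite. Let $U_1,U_2,\ldots$ be a base of the topology of $P$, and define $\N=N_0\supset N_1\supset\ldots$ as follows. If some infinite $N\subset N_{j-1}$ satisfies $D(N)\cap U_j=\emptyset$, take such a set as $N_j$; otherwise put $N_j:=N_{j-1}$. Choose an infinite $M_0$ with $M_0\setminus N_j$ finite for all $j$, and put $D:=D(M_0)$.

Then $D(N)=D$ for all infinite $N\subset M_0$. For otherwise some $U_j$ meets $D$ and misses $D(N)$. The set $N\cap N_{j-1}$ shows that the first case occurred at step $j$, so that $D\subset D(N_j)$ misses $U_j$, which is absurd.

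If $D$ is empty we take $M:=M_0$. If not, note that $\psi^D_n$ is the distance to the convex set $\{((y',L),y'(x_n))\mid(y',L)\in D\}$. These functions are therefore convex, $1$--Lipschitz and uniformly bounded on the compact set $P\times R\Delta$. By the Arzel\`a--Ascoli theorem they converge uniformly, along an infinite $M\subset M_0$, to a continuous convex function $\psi\ge0$. Put
$$Z:=\{(x',K)\in P\mid\psi((x',K),z)=0\mbox{ for all }z\in K\}.$$
This set is closed, since each point of $\lim K_j$ is a limit of points of the $K_j$. It is convex, since each point of $tK+(1-t)L$ has the form $tz+(1-t)w$ with $z\in K$, $w\in L$.

Let $p=(x',K)\in E(M)$. Then $p\in D$, so that $\psi^D_n(p,z)\le|z-x'(x_n)|$. Hence $\psi(p,\cdot)$ vanishes at the accumulation points of $(x'(x_n))_{n\in M}$ and, being convex, on $K_M(x')\supset K$. Thus $E(M)\subset Z$, and $D=D(M)\subset Z$ follows. In view of the uniform convergence this is the assertion. \qed

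\begin{lemma}\label{tree}
Let $D$ be renewable along $M$. There are $n_1<n_2<\ldots$ in $M$ such that the $y_k:=x_{n_k}$ have the following property. Given $(x',K)\in D$, $m\in\N$ and $z_k\in K$ $(k\ge m)$, there is a $y'\in B$ with
$$|y'(y_k)-z_k|\le2^{1-m}\qquad(k\ge m).$$
If all members of $D$ have the same second component, then $2^{1-m}$ can be replaced by $2^{1-k}$.
\end{lemma}

\proof Suppose that $y_1,\ldots,y_{k-1}$ have been chosen. Evaluation at these vectors is uniformly continuous on $(B,\tn{\cdot})$. So we find $n_k\in M$, larger than the earlier indices, such that for all $(x',K)\in D$ and $w\in K$ there is a $(y',L)\in D$ with
\begin{equation}\label{step}
d(K,L)\le2^{-k},\quad|y'(y_k)-w|\le2^{-k},\quad|y'(y_j)-x'(y_j)|\le2^{-k}\ \ (j<k).
\end{equation}

Let $(x',K)$, $m$ and $(z_k)$ be given, and start with $(x'_{m-1},K_{m-1}):=(x',K)$. For $k\ge m$ let $w_k$ be the point of $K_{k-1}$ nearest to $z_k$. Apply (\ref{step}) to $(x'_{k-1},K_{k-1})$ and $w_k$, and call the resulting pair $(x'_k,K_k)$. Any weak*--accumulation point $y'$ of $(x'_k)$ satisfies
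$$|y'(y_k)-w_k|\le\sum_{j\ge k}2^{-j}=2^{1-k}.$$
Moreover $|w_k-z_k|\le d(K,K_{k-1})\le2^{1-m}-2^{1-k}$, and $w_k=z_k$ if all $K_j$ equal $K$. \qed

\mysec{3}{The exact $\ell^1$--theorem}

We begin with an observation. Let $(y_k)$ be an $\eps$--$\ell^1$--sequence and $g_k\in G$. By (\ref{low}) and the Hahn--Banach theorem there is an $x'\in B$ with $x'(y_k)=(\eps-\eta_k)g_k$ for all large $k$. In particular
\begin{equation}\label{hb}
x'(y_k)-\eps g_k\to0 .
\end{equation}

\begin{theo}\label{main}
Let $(x_n)$ be a bounded sequence in a real or complex Banach space, and let $\eps>0$. There is a subsequence $(y_k)$ with one of the following properties:
\begin{itemize}
\item[{\rm(a)}] $\rho(\core(x'(y_k)))<\eps$ for every $x'\in B$;
\item[{\rm(b)}] $(y_k)$ is an $\eps$--$\ell^1$--sequence.
\end{itemize}
Both properties are inherited by subsequences, and they exclude each other.
\end{theo}

\proof That (a) and (b) pass to subsequences is clear. If (b) holds, use (\ref{hb}) with a sequence $(g_k)$ which accumulates at every point of $G$. The core of $(x'(y_k))$ is then $\eps\Delta$, so that (a) fails.

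For the existence we apply lemma \ref{select} to the closed, convex and $G$--invariant set $Q:=\{(x',K)\in P\mid\rho(K)=\eps\}$. Put $D:=D(M)$. If $\rho(K_M(x'))\ge\eps$ for some $x'\in B$, we can shrink $K_M(x')$ towards one of its points and obtain a member of $E(M)$. Hence $(x_n)_{n\in M}$ satisfies (a) if $D$ is empty.

From now on let $D$ be nonempty. It is a closed, convex and $G$--invariant subset of $Q$ which is renewable along $M$. If we applied lemma \ref{tree} to $D$ itself, the second component would drift during the construction, and only constants smaller than $\eps$ would result. The following lemma allows us to return to $\eps\Delta$ after every step.

\bigskip\noindent
{\bf Lemma} {\em We have $(0,\eps\Delta)\in D$. For every $\tau>0$ there is a $\delta>0$ such that, whenever $(x',K)\in D$ and $d(K,\eps\Delta)\le\delta$, there is a $y'$ with $(y',\eps\Delta)\in D$ and $\|y'-x'\|\le\tau$.}

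\bigskip\noindent
{\em Proof of the lemma.} Let $F$ be a continuous probability density on $G$ and $c:=\int gF(g)\,dg$. For $p=(x',K)\in D$ the average
$$A_Fp:=\int_GF(g)\,gp\;dg=(cx',\,F*h_K)$$
lies in $D$. With $F=1$ we get $(0,\eps\Delta)\in D$, by (\ref{cauchy}).

Now choose $F$ such that $1-\tau/2\le c\le1$ and such that convolution with $F$ has finite rank. For $\K=\C$ take the Fej\'er kernel of a large degree $m$, for which $c=m/(m+1)$; for $\K=\R$ take $F(1)=2$, $F(-1)=0$. Then
$$W:=\{F*h_K-\eps\mid(x',K)\in D\}$$
is a compact convex set in a finite--dimensional space of real functions on $G$. It is invariant under the translations $w\mapsto w_u:=w(\bar u\,\cdot)$, $u\in G$. Its members have mean zero, that is, $\int w_u\,du=0$. In particular $0\in W$.

We claim that $0$ is an interior point of $W$ in the linear span of $W$. Otherwise there is a linear functional $\lambda\ne0$ on this span with $\lambda\ge0$ on $W$. For $w\in W$ the function $u\mapsto\lambda(w_u)$ is continuous, nonnegative and of mean zero. So $\lambda(w)=0$ for all $w\in W$, a contradiction. Thus there is an $r>0$ such that $W$ contains all $w$ in its span with $\|w\|_\infty\le r$.

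Put $t:=\tau/4$ and $\delta:=rt$. Let $(x',K)\in D$ with $d(K,\eps\Delta)\le\delta$. The function $w:=F*h_K-\eps=F*(h_K-\eps)$ has norm at most $rt$, so that $-w/t=F*h_L-\eps$ for some $(u',L)\in D$. The point
$$\frac1{1+t}\,A_F(x',K)+\frac t{1+t}\,A_F(u',L)$$
belongs to $D$. Its second component is the constant function $\eps$, the support function of $\eps\Delta$. Its first component $y'=c(x'+tu')/(1+t)$ satisfies $\|y'-x'\|\le(1-c)+2t\le\tau$. This proves the lemma.

\bigskip
Consider the nonempty closed set $D_0:=\{(x',K)\in D\mid K=\eps\Delta\}$. We show that it is renewable along $M$. Let $\tau>0$, and let $\delta\le\tau$ be as in the lemma. For large $n\in M$ and all $p\in D_0$, $z\in\eps\Delta$ there is a $(x',K)\in D$ with
$$\tn{p-(x',K)}+|z-x'(x_n)|\le\delta .$$
In particular $d(K,\eps\Delta)\le\delta$. Replacing $(x',K)$ by the pair $(y',\eps\Delta)$ from the lemma we get $\psi_n^{D_0}(p,z)\le\delta+\tau+R\tau\le(2+R)\tau$, as required.

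Let $(y_k)$ be the subsequence which lemma \ref{tree} provides for $D_0$. Given $(a_k)$, choose $z_k\in\eps\Delta$ with $a_kz_k=\eps|a_k|$, and then $y'\in B$ with $|y'(y_k)-z_k|\le2^{1-k}$ for all $k$. It follows that
$$\Bigl\|\sum a_ky_k\Bigr\|\ge\re\sum a_ky'(y_k)\ge\sum(\eps-2^{1-k})|a_k| ,$$
and this is (b). \qed

Under the hypothesis of [1] we obtain:

\begin{coro}\label{blocks}
If the bounded sequence $(x_n)$ admits $\eps$--$\ell^1$--blocks, there is a subsequence $(y_k)$ with $\rho(\core(x'(y_k)))\le\eps$ for all $x'\in B$. In the complex case the accumulation points of $(x'(y_k))$ thus lie in a convex set of perimeter at most $2\pi\eps$.
\end{coro}

\proof No subsequence is an $\eps'$--$\ell^1$--sequence with $\eps'>\eps$, since a tail of it would contain no block of norm at most $\eps$. Hence theorem \ref{main}, applied in turn with $\eps+1/j$ for $j=1,2,\ldots$, gives nested subsequences of type (a). Take the diagonal sequence. \qed

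For $\K=\R$ this is theorem 3.2 of [1]. For $\K=\C$ it contains Kruli\v sov\'a's theorem, because the perimeter is at least twice the diameter, and it shows that the diameter $\pi\eps$ is reached only by segments. It also shows that the cores have area at most $\pi\eps^2$, by the isoperimetric inequality.

\note The $\eta_k$ in (b) cannot be dispensed with, as the vectors $(1-2^{-n})e_n$ in $\ell^1$ show for $\eps=1$.

Also, the case of the critical constant cannot be decided by looking at the smaller ones. Give $\ell^1$ the norm $\|a\|:=\sup_n\gamma_n\sum_{k\ge n}|a_k|$ from [5], where $\gamma_n>0$ increases strictly to $1$. As for the usual norm, $(e_n)$ is an $\eps$--$\ell^1$--sequence for all $\eps<1$. But now (a) holds for $\eps=1$. Indeed, let $x'\in B$ with $x'(e_m)\ne0$, and choose $t>0$ with $\gamma_m(1+t)\le1$. Then $\|tue_m+ve_n\|\le1$ for $u,v\in G$ and $n>m$, so that $|x'(e_n)|\le1-t|x'(e_m)|$ for all $n>m$.

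\mysec{4}{The normal form}

A family $\F\subset\mathcal C$ will be called {\em admissible\/} if it is nonempty and compact and if, together with $K$ and $L$, it contains the sets $tK+(1-t)L$ $(0\le t\le1)$, the sets $gK$ $(g\in G)$ and all members of $\mathcal C$ contained in $K$.

\begin{theo}\label{normal}
For every bounded sequence $(x_n)$ there are a subsequence $(y_k)$ and an admissible family $\F$ such that
\begin{equation}\label{nf}
\inf_{x'\in B}\ \limsup_k|x'(u_k)-z_k|=\min_{K\in\F}d(\core(z_k),K)
\end{equation}
for all subsequences $(u_k)$ of $(y_k)$ and all bounded scalar sequences $(z_k)$. Conversely, every admissible family arises in this way.
\end{theo}

\proof Apply lemma \ref{select} with $Q:=P$. The set $D:=D(M)$ contains all pairs $(x',K_M(x'))$, so it is renewable along $M$. Let $(y_k)$ be given by lemma \ref{tree}, and put
$$\F:=\{K\in\mathcal C\mid K\subset L\mbox{ for some }(x',L)\in D\}.$$
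This family is admissible because $D$ is compact, convex and $G$--invariant.

For $x'\in B$ the core of $(x'(u_k))$ is contained in $K_M(x')$ and hence belongs to $\F$. By (\ref{lip}) this gives ``$\ge$'' in (\ref{nf}). For the other inequality let $K\in\F$, say $K\subset L$ with $(x',L)\in D$, and let $w_k$ be the point of $K$ nearest to $z_k$. Then
$$\limsup_k|z_k-w_k|\le d(\core(z_k),K).$$
We use lemma \ref{tree} for $(x',L)$, prescribing $w_k$ at $u_k$ and arbitrary points of $L$ at the other terms of $(y_k)$. For every $m$ it yields a $y'\in B$ with $\limsup_k|y'(u_k)-w_k|\le2^{1-m}$. This proves (\ref{nf}).

Now let $\F$ be any admissible family. Then
$$S:=\bigcup_{K\in\F}K^{\N}\subset\K^{\N}$$
is compact in the product topology, convex and $G$--invariant. Let $x_n\in C(S)$ be the $n$'th coordinate function. The dual unit ball $B$ of $C(S)$ is the weak*--closed absolutely convex hull of the point evaluations, so that
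\begin{equation}\label{S}
\{(x'(x_n))_n\mid x'\in B\}=S .
\end{equation}
Hence the cores of all $(x'(u_k))$ lie in $\F$, and each sequence $(w_k)$ in a set $K\in\F$ is of the form $(x'(u_k))$. As above, (\ref{nf}) follows for all subsequences $(u_k)$ of $(x_n)$. \qed

\noindent{\em Remark.} By (\ref{nf}) the cores of the $(x'(u_k))$, $x'\in B$, form a dense subset of $\F$, whichever subsequence $(u_k)$ is taken. So theorem \ref{main} gives
$$\sup\{\eps\mid(y_k)\mbox{ has an $\eps$--$\ell^1$--subsequence}\}=\max_{K\in\F}\rho(K),$$
with $\sup\emptyset=0$. The infimum in (\ref{nf}) cannot be turned into a minimum by a better choice of $(y_k)$: for the renormed $\ell^1$ of section 3 and $z_k=1$ it equals $0$ for every subsequence of $(e_n)$, and it is never attained.

\medskip
Next we show that corollary \ref{blocks} says all that can be said about a single set of accumulation points.

\begin{prop}\label{sharp}
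For $\eps,R>0$ there are a compact metric space $S$ and a bounded sequence in $C(S)$ which admits $\eps$--$\ell^1$--blocks and has the following property. For every subsequence $(y_k)$ and every nonempty compact $C\subset R\Delta$ with $\rho(\operatorname{conv}C)\le\eps$ there is an $s\in S$ such that $C$ is the set of accumulation points of $(y_k(s))$.
\end{prop}

\proof Take $S$ and $(x_n)$ as in the preceding proof for the admissible family $\F:=\{K\in\mathcal C_R\mid\rho(K)\le\eps\}$, and put $\tilde x_n:=(1-2^{-n})x_n$. Since $C^{\N}\subset S$, the sequence $(\tilde x_n)$ has the second property.

Suppose that $(\tilde x_n)_{n\in M}$ has no block of norm at most $\eps$. Let $(g_n)_{n\in M}$ be a sequence in $G$ which accumulates everywhere in $G$. By the Hahn--Banach theorem there is an $x'\in B$ with $x'(\tilde x_n)=\eps g_n$ for $n\in M$. By (\ref{S}) all $x'(x_n)$ lie in one set $K\in\F$. This set contains $\eps\Delta$ and also points of modulus greater than $\eps$. Hence $\rho(K)>\eps$, a contradiction. \qed

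\mysec{5}{The distance to weak Cauchy sequences}

Put $\kappa:=1$ for $\K=\R$ and $\kappa:=\pi/2$ for $\K=\C$. Every $K\in\mathcal C$ lies in a ball of radius $\kappa\rho(K)$. We recall the classical argument for $\K=\C$. Let $a$ and $b$ divide the boundary curve of $K$ into two arcs of length $\pi\rho(K)$. Then each $z$ on this curve satisfies $|z-\frac{a+b}2|\le\frac12(|z-a|+|z-b|)\le\frac\pi2\rho(K)$.

\begin{theo}\label{dist}
Let $T$ be a compact Hausdorff space, $(x_n)$ a bounded sequence in $C(T)$ and $\eps>0$. If $(x_n)$ has no $\eps$--$\ell^1$--subsequence, there are a subsequence $(y_k)$ and a weak Cauchy sequence $(u_k)$ in $C(T)$ with $\|y_k-u_k\|\le\kappa\eps$ for all $k$. The constant $\kappa$ is optimal.
\end{theo}

\proof Choose $(y_k)$ with property (a) of theorem \ref{main}, and put $r:=\kappa\eps$. Let $u_1:=y_1$, and let $u_k(t)$ be the point of $y_k(t)+r\Delta$ nearest to $u_{k-1}(t)$. The $u_k$ are continuous, and $\|y_k-u_k\|\le r$. By dominated convergence it suffices to show that $(u_k(t))$ converges for each $t$; we use the familiar argument for Fej\'er monotone sequences.

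Since the inequality in (a) is strict, the accumulation points of $(y_k(t))$ lie in a ball $c+r'\Delta$ with $r'<r$. So $V:=c+\frac12(r-r')\Delta$ is contained in $y_k(t)+r\Delta$ for large $k$. Nearest point maps are nonexpansive, and therefore $|u_k(t)-v|$ is eventually nonincreasing for each $v\in V$. Consequently
$$|u_k(t)-c|^2-|u_k(t)-v|^2=2\re\bigl(\overline{(v-c)}\,(u_k(t)-c)\bigr)-|v-c|^2$$
converges for all $v\in V$, and so does $(u_k(t))$.

As to optimality, let $0<\eps'<\eps$. The segment $[-\kappa\eps',\kappa\eps']$ has $\rho$--value $\eps'$. The sequence of proposition \ref{sharp} for $\eps'$ and $R=\kappa\eps'$ has no $\eps$--$\ell^1$--subsequence. Each of its subsequences $(y_k)$ accumulates, at some point of $S$, at both $\kappa\eps'$ and $-\kappa\eps'$. Thus $\limsup\|y_k-u_k\|\ge\kappa\eps'$ for all weak Cauchy sequences $(u_k)$. \qed

\note The theorem applies to any $X$ if the $u_k$ are allowed to lie in $C(B)\supset X$. In general they cannot be found in $X$, whatever the constant. In $\ell^1$ with the norm $\max(\|a\|_\infty,\delta\|a\|_1)$, $0<\delta<1$, weak Cauchy sequences converge in norm, and the unit vectors are $1$--separated. Yet they have no $\eps$--$\ell^1$--subsequence for $\eps>\delta$.

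\mysec{6}{Convex hulls and Bochner spaces}

The case of an unspecified constant in the next theorem is due to Stegall for (i) (see [10]) and to Bourgain [2], Maurey and Pisier [9] for (ii). The use of independent signs in the proof is taken from [9]; we follow the presentation in [3] and [10]. What is new is that theorem \ref{main} makes this argument lossless.

\begin{theo}\label{hull}
Let $X$ be a real or complex Banach space and $\eps>0$.
\begin{itemize}
\item[{\rm(i)}] If the closed absolutely convex hull of a bounded set $A\subset X$ contains an $\eps$--$\ell^1$--sequence, then so does $A$.
\item[{\rm(ii)}] Let $(\Omega,\mu)$ be a probability space and $(f_n)$ a uniformly integrable $\eps$--$\ell^1$--sequence in $L^1(\mu,X)$ such that $(f_n(\omega))$ is bounded for almost all $\omega$. Then $(f_n(\omega))$ has an $\eps$--$\ell^1$--subsequence for all $\omega$ in a set of positive measure.
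\end{itemize}
\end{theo}

Let $\Gamma:=G^{\N}$ carry the product measure $dt$, and let $s_n$ be the coordinate functions on $\Gamma$. A map $\varphi$ into $B$ is {\em weak*--measurable\/} if $\langle x,\varphi(\cdot)\rangle$ is measurable for every $x\in X$. We need the following fact ([3], Theorem 1.5.4): if $X$ is separable and $\nu$ is a probability, each functional of norm at most one on $L^1(\nu,X)$ has the form $f\mapsto\int\langle f,\varphi\rangle\,d\nu$ with a weak*--measurable map $\varphi$ into $B$.

\begin{lemma}\label{crit}
Let $(x_n)$ be bounded and $\varphi:\Gamma\to B$ weak*--measurable. If
$$\limsup_n\Bigl|\int_\Gamma\overline{s_n(t)}\,\langle x_n,\varphi(t)\rangle\,dt\Bigr|\ge\eps ,$$
then $(x_n)$ has an $\eps$--$\ell^1$--subsequence.
\end{lemma}

\proof After multiplying $\varphi$ by an element of $G$ we may assume that the integrals converge to a number $\beta\ge\eps$ along an infinite set $M$. If the assertion is false, theorem \ref{main} lets us assume in addition that $\rho(K_M(x'))<\eps$ for all $x'\in B$. Put
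$$H_m(t,g):=\sup\{\re(\bar g\,\langle x_n,\varphi(t)\rangle)\mid n\in M,\ n\ge m\}.$$
This function is bounded, measurable in $t$ and Lipschitz in $g$, so that it defines an element of $L^1(\Gamma,C(G))$. For every $H$ in this space
$$\int_\Gamma H(t,s_n(t))\,dt\to\int_\Gamma\int_GH(t,g)\,dg\,dt .$$
Indeed, there is equality for large $n$ if $H$ depends on only finitely many coordinates of $t$, and such $H$ are dense.

Now $\re(\overline{s_n(t)}\langle x_n,\varphi(t)\rangle)\le H_m(t,s_n(t))$ for $n\in M$, $n\ge m$. Hence $\beta\le\int\!\!\int H_m\,dg\,dt$. Letting $m\to\infty$ and using (\ref{cauchy}) and (\ref{core}) we arrive at the contradiction
$$\eps\le\beta\le\int_\Gamma\rho(K_M(\varphi(t)))\,dt<\eps .$$
\qed

\noindent{\em Proof of theorem \ref{hull}.} In both parts we may assume that $X$ is separable (in (i), first replace $A$ by a suitable countable subset).

Let $(f_n)$ be any $\eps$--$\ell^1$--sequence in $L^1(\mu,X)$. The functions $\overline{s_n(t)}f_n(\omega)$ form an $\eps$--$\ell^1$--sequence in $L^1(\Gamma\times\Omega,X)$: apply (\ref{low}) for fixed $t$ and integrate. By (\ref{hb}) with $g_n=1$ there is a weak*--measurable $\varphi:\Gamma\times\Omega\to B$ such that
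\begin{equation}\label{beta}
\int_\Omega\beta_n\,d\mu\to\eps,\qquad\mbox{where }\ \beta_n(\omega):=\int_\Gamma\overline{s_n(t)}\,\langle f_n(\omega),\varphi(t,\omega)\rangle\,dt .
\end{equation}

(i) Let $(u_n)$ be an $\eps$--$\ell^1$--sequence in the closed absolutely convex hull of $A$. We use (\ref{beta}) with $\Omega$ a single point. The functionals
$$w'_n(x):=\int_\Gamma\overline{s_n(t)}\,\langle x,\varphi(t)\rangle\,dt$$
then satisfy $w'_n(u_n)\to\eps$. Since $\sup_A|w'_n|\ge|w'_n(u_n)|$, there are $x_n\in A$ with $\liminf|w'_n(x_n)|\ge\eps$. Now lemma \ref{crit} applies.

(ii) The $\beta_n$ are uniformly integrable because $|\beta_n(\omega)|\le\|f_n(\omega)\|$. Fatou's lemma and (\ref{beta}) therefore give $\int\limsup|\beta_n|\,d\mu\ge\eps$, so that $\limsup|\beta_n(\omega)|\ge\eps$ on a set of positive measure. For almost every $\omega$ in this set, lemma \ref{crit} applies to $(f_n(\omega))$ and $\varphi(\cdot,\omega)$. \qed

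Following [10], a bounded set in a real space is called {\em $\delta$--weakly precompact\/} if each sequence in it has a subsequence $(y_k)$ with $\limsup x'(y_k)-\liminf x'(y_k)\le\delta$ for all $x'\in B$. Rodr\'{\i}guez proved the two statements below with $2\delta$ in the conclusions. For the first he asked whether the factor $2$ is optimal (at the end of section 2.1 of [10]). It is not:

\begin{coro}
Let $X$ be a real Banach space and $\delta\ge0$.
\begin{itemize}
\item[{\rm(i)}] The closed absolutely convex hull of a $\delta$--weakly precompact set is $\delta$--weakly precompact.
\item[{\rm(ii)}] Let $\mu$ be a probability and let $A(\omega)\subset X$ be $\delta$--weakly precompact for almost all $\omega$. Then every uniformly integrable subset of $L^1(\mu,X)$ whose members satisfy $f(\omega)\in A(\omega)$ almost everywhere is $\delta$--weakly precompact.
\end{itemize}
\end{coro}

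\proof By theorem \ref{main} and the diagonal argument of corollary \ref{blocks}, a bounded set is $\delta$--weakly precompact iff it contains no $\eps$--$\ell^1$--sequence with $\eps>\delta/2$. So both parts follow from theorem \ref{hull}. \qed

\note For $\eps=1$, theorem \ref{hull}(i) yields an isometric statement. If $X$ contains an asymptotically isometric copy of $\ell^1$, then every set whose closed absolutely convex hull is the unit ball of $X$ contains an asymptotically isometric $\ell^1$--basis. Here the strict inequality in theorem \ref{main}(a) is essential.

\bigskip
\begin{center}
{\sc References}
\end{center}
\begingroup
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\begin{enumerate}
\item Behrends, E.: New proofs of Rosenthal's $\ell^1$--theorem and the Josefson--Nissenzweig theorem\\
Bull. Polish Acad. Sci. Math. 43, 1995, 283--295; arXiv:math/9403211.
\item Bourgain, J.: An averaging result for $\ell^1$--sequences and applications to weakly conditionally compact sets in $L^1_X$\\
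Israel J. Math. 32, 1979, 289--298.
\item Cembranos, P. and Mendoza, J.: Banach Spaces of Vector--Valued Functions\\
Lecture Notes in Math. 1676, Springer, 1997.
\item Dor, L.E.: On sequences spanning a complex $\ell^1$ space\\
Proc. Amer. Math. Soc. 47, 1975, 515--516.
\item Dowling, P.N., Johnson, W.B., Lennard, C.J. and Turett, B.: The optimality of James's distortion theorems\\
Proc. Amer. Math. Soc. 125, 1997, 167--174.
\item Gasparis, I.: A proof of Rosenthal's $\ell_1$--theorem\\
arXiv:1403.1163.
\item Kalenda, O.F.K.: Quantitative Schur property and measures of weak non-compactness\\
arXiv:2505.12893.
\item Kruli\v sov\'a, H.: $C^*$--algebras have a quantitative version of Pe\l czy\'nski's property (V)\\
Czechoslovak Math. J. 67, 2017, 937--951; arXiv:1605.04900.
\item Pisier, G.: Une propri\'et\'e de stabilit\'e de la classe des espaces ne contenant pas $\ell^1$\\
C. R. Acad. Sci. Paris S\'er. A 286, 1978, 747--749.
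\item Rodr\'{\i}guez, J.: $\eps$--weakly precompact sets in Banach spaces\\
arXiv:2102.01546.
\item Rosenthal, H.P.: A characterization of Banach spaces containing $\ell^1$\\
Proc. Nat. Acad. Sci. USA 71, 1974, 2411--2413.
\item Schneider, R.: Convex Bodies: The Brunn--Minkowski Theory\\
2nd edition, Cambridge University Press, 2014.
\end{enumerate}
\endgroup

\end{document}
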